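\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{{\bf F}}
\newcommand{\tV}{\widetilde V}
\newcommand{\tW}{\widetilde W}
\newcommand{\tpi}{\widetilde\pi}
\begin{document}

\centerline{\large \bf Superpolynomially many rational points in characteristic $p$}

\smallskip

\noindent Claude. Autonomous unpublished manuscript

\section{Introduction}\label{intro}

Caporaso, Harris, and Mazur (\cite{chm}) deduced from Lang's conjecture
that the number of rational points on a curve of genus $g\geq 2$ over a
number field is bounded in terms of $g$ and the field. Building on work
of Abramovich (\cite{a}), Pacelli (\cite{pa}) showed that the bound may
be taken to depend only on $g$ and the degree of the field. Abramovich
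and Voloch (\cite{av}) obtained an analogue over ${\bf C}(t)$ from the
geometric form of the conjecture. Proofs of Lang's conjecture were
announced in December 2026 by Alp\"oge and his collaborators, and by
OpenAI (\cite{oai}).

This leaves the global fields of characteristic $p$. A non-isotrivial
curve of genus at least $2$ over $\F_q(t)$ has finitely many rational
points (\cite{s}), and there are upper bounds for their number which are
exponential in the Mordell--Weil rank (\cite{bv}, \cite{pp}). There is no
uniform bound. Voloch (\cite{v}) showed this for curves which are regular
but not smooth. Concei\c{c}\~ao, Ulmer, and Voloch (\cite{cuv}) then found
smooth non-isotrivial curves of height about $p^n$ with as many points as
$n$ has odd divisors. In terms of the height $h$, this is only
$(\log h)^{o(1)}$ points. The upper bound for the same curves is
exponential in $h/\log h$, and Ulmer and Voloch (\cite{uv}, \S 4) have
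drawn attention to this gap.

These examples leave open the possibility that uniformity only just fails
in characteristic $p$, so that a bound polynomial in $\log h$, or at worst
in $h$, would survive. In this paper we show that no polynomial bound
survives, in the height, the number of bad places, or the rank. All of our
curves are given by explicit plane equations of bounded degree. We say
that such a curve has {\it height at most $h$} if the coefficients of its
equation are rational functions of degree at most $h$ in $t$.

\begin{theorem}\label{mainth} Let $p$ be a prime, let $n$ be a positive
even integer, and put $q=p^n$. There is a smooth, projective,
non-isotrivial curve $X$ of genus $p^2(p-1)/2$ over $\F_q(t)$, of height
at most $h=p^{6n+7}$, such that
$$\#X(\F_q(t))\geq p^{\,3n^2/4-4n}=h^{(1/48-o(1))\log_p h}.$$
\end{theorem}

When $p=2$ these are curves of genus $2$. The rank and the number of bad
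places are bounded by a polynomial in the height, so we also obtain:

\begin{corollary}\label{cor} Let $p$ be a prime and let $g=p^2(p-1)/2$.
There are a constant $c>0$ and a sequence of smooth non-isotrivial curves
$X$ of genus $g$ over fields $\F_q(t)$ of characteristic $p$, along which
the number of rational points tends to infinity and
$$\#X(\F_q(t))\geq \exp\bigl(c\,\log^2 (2+r+b)\bigr).$$
Here $r$ is the Mordell--Weil rank of the Jacobian of $X$, and $b$ is the
number of geometric places of bad reduction. In particular, the number of
rational points is not bounded by any polynomial in $r$ and $b$ with
coefficients depending only on $p$ and $g$.
\end{corollary}

Theorem \ref{mainth} concerns one genus in each characteristic, and its
field of constants grows with $n$. Much simpler constructions remove
either one of these restrictions, at the price of giving only polynomial
growth.

\begin{theorem}\label{easy} Let $p$ be a prime.
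\begin{enumerate}
\item For every $g\geq 2$ and every power $q>g+1$ of $p$, there is a
smooth non-isotrivial curve of genus $g$ over $\F_q(t)$ with height
$O(g^2q)$ and at least $q$ rational points.
\item For arbitrarily large $h$, there is a smooth non-isotrivial curve of
genus $p^2(p-1)/2$ over $\F_p(t)$ with height at most $h$ and at least
$h^{1/(3p^2+3)}$ rational points.
\end{enumerate}
\end{theorem}

We do not determine the true order of growth, since we prove no new upper
bound. Nor do we know whether superpolynomial growth occurs for
non-isotrivial curves over a fixed global field, or for ordinary curves.
The curves of Theorem \ref{mainth} belong to the supersingular family
studied by van der Geer and van der Vlugt (\cite{gv}). Our results are
unconditional, and do not use the announcements mentioned above.

\subsection{Acknowledgements} The algebra of additive polynomials and their
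adjoints is due to Ore (\cite{o}); see also \cite{po}. Its connection with
quadratic forms and Artin--Schreier curves appears in \cite{gv}, and the
examples of \cite{v} also rest on additive equations. The idea of
reaching a count of the shape $p^{cn^2}$ by applying the pigeon-hole
principle to the polynomials attached to subspaces is taken from work of
Ben-Sasson, Kopparty, and Radhakrishnan on Reed--Solomon codes
(\cite{bkr}). A count of the same shape occurs in Kani's lower bound for
the number of subfields of a function field (\cite{kani}).

\section{Notation, Definitions, and the Main Idea}\label{idea}

Let $k$ be an algebraic closure of $\F_p$, and let $\Omega$ be an
algebraic closure of $k(t)$.

\begin{definition} A curve over a subfield of $\Omega$ is {\em isotrivial}
if over $\Omega$ it becomes isomorphic to a curve defined over $k$.
\end{definition}

Fix $p$, $n$, and $q$ as in Theorem \ref{mainth}. Write $K=\F_q(t)$, and
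let $K'$ be the perfect closure of $K$. For $f_1,f_2\in K'$ we write
$f_1\equiv f_2$ if $f_1-f_2=y^p-y$ for some $y\in K'$. If $f_1-f_2$ lies in
$K$, then $y$ is both separable and purely inseparable over $K$, so it
lies in $K$ as well.

We will work in the ring of twisted Laurent polynomials
$$R=\F_q[\sigma,\sigma^{-1}],\qquad \sigma c=c^p\sigma\quad (c\in\F_q).$$
It has no zero divisors, and the element $z=\sigma^n$ is central. The ring
$R$ acts $\F_p$-linearly on $k$ and on $K'$, with $\sigma$ acting as the
$p$-th power map.

\begin{definition} Let $B=\sum b_j\sigma^j\in R$. The {\em adjoint} of $B$
is $B^*=\sum\sigma^{-j}b_j$, and its {\em constant term} is
$\epsilon(B)=b_0$. If $B\neq 0$, its {\em width} is the difference between
the largest and the smallest $j$ with $b_j\neq 0$.
\end{definition}

We have $(B_1B_2)^*=B_2^*B_1^*$, $B^{**}=B$, and
$\epsilon(B^*)=\epsilon(B)$. Widths add under multiplication, and $B^*$
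has the same width as $B$.

\begin{lemma}\label{parts} Let $B,B'\in R$ and $f,f_1,f_2\in K'$.
\begin{enumerate}
\item $(Bf_1)\cdot f_2\equiv f_1\cdot (B^*f_2)$.
\item If $B+B^*=B'+B'^*$ and $\epsilon(B)=\epsilon(B')$, then
$f\cdot Bf\equiv f\cdot B'f$.
\end{enumerate}
\end{lemma}

{\bf Proof:} Every element of $K'$ is congruent to its $p$-th power. Hence
$bf_1^{p^j}f_2\equiv f_1(bf_2)^{p^{-j}}$ for all integers $j$, which gives
the first statement. In the second, $B-B'$ is the negative of its adjoint
and has no constant term. It therefore equals $D-D^*$, where $D$ is the
sum of its terms of positive degree. By the first statement,
$f\cdot Df\equiv f\cdot D^*f$. Q.E.D.

The main idea is to regard $K$ as a quadratic space over $\F_p$, by means
of a form such as $\Phi(x)=x^{p+1}$ with values taken modulo $\equiv$. A
``sphere'' $\Phi(x)\equiv f$ is the set of $x$-coordinates of the rational
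points on an Artin--Schreier curve. If we cut it with a ``hyperplane''
$ax\equiv f'$, we add one variable and one equation, so we still have a
curve. The sphere is isotrivial, but we will see that its hyperplane
section is not. Now a rotation which turns every vector through the same
angle carries a given vector to a hyperplane section of its sphere, and
this section depends only on the vector and the angle. So what we need is
a large number of rotations through one angle, all having a common
denominator. They are the quotients $A_W/\phi$ in the following
proposition.

\begin{proposition}\label{prop} There exist a polynomial $\phi\in\F_p[z]$
of degree $6$, constants $\nu,\tau\in\F_p$, and a set $\cal W$ of at least
$p^{3n^2/4}$ elements with the following property. To each $W\in\cal W$
one can attach elements $A=A_W$ and $C=C_W$ of $R$ such that:
\begin{enumerate}
\item $A$ is a polynomial of degree $6n$ in $\sigma$, and different $W$
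give different $A$;
\item $C=\alpha\sigma+\gamma$ with $\alpha,\gamma\in\F_q$ and
$\alpha\neq 0$;
\item if $G=C+C^*$, then
$$A^*GA=\nu\,\phi^*\phi\, G\qquad\mbox{and}\qquad
\phi^*GA+A^*G\phi=\tau\,\phi^*\phi\, G.$$
\end{enumerate}
\end{proposition}

Let us see how Theorem \ref{mainth} follows. To each $W$ associate the
four elements
$$\alpha,\quad \gamma,\quad \epsilon(A^*CA),\quad \epsilon(\phi^*GA)$$
of $\F_q$. By the pigeon-hole principle, they are constant on a nonempty
subset ${\cal W}'\subseteq\cal W$ with
$$\#{\cal W}'\geq p^{3n^2/4}q^{-4}=p^{3n^2/4-4n}.$$
In particular $C$ and $G$ are the same for all $W\in{\cal W}'$. Put
$s=t^{p^3}$ and
$$\Phi(x)=x\cdot Cx=\alpha x^{p+1}+\gamma x^2,\qquad a=(G\phi)(s),\qquad
x_W=A_W(s).$$
Then $a$ and the $x_W$ lie in $\F_q[t^{p^2}]$ and vanish at $t=0$. As
polynomials in $t$, they have degrees $p^{6n+4}$ and $p^{6n+3}$
respectively. The $x_W$ are distinct. The first part of Lemma \ref{parts}
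gives
$$\Phi(x_W)\equiv s\cdot (A_W^*CA_W)(s),\qquad
ax_W\equiv s\cdot(\phi^*GA_W)(s).$$
If $B$ is either of the two operators on the right, then $B+B^*$ is
independent of $W\in{\cal W}'$ by Proposition \ref{prop}, and
$\epsilon(B)$ is independent of $W$ by the choice of ${\cal W}'$. Let
$x_0$ be one of the $x_W$ with $W\in{\cal W}'$. By the second part of Lemma
\ref{parts}, for every $W\in{\cal W}'$ there are $y_W,w_W\in K$ with
$$y_W^p-y_W=\Phi(x_W)-\Phi(x_0),\qquad w_W^p-w_W=a(x_W-x_0).$$
The $w_W$ are distinct, since $w_W$ determines $x_W$. We have therefore
found $\#{\cal W}'$ rational points on the curve
\begin{equation}\label{curve}
y^p-y=\Phi\Bigl(x_0+\frac{w^p-w}{a}\Bigr)-\Phi(x_0).
\end{equation}

It remains to identify this curve. Write $\theta=\alpha/a^{p+1}$ and
$\eta=\gamma/a^2$. The right side of (\ref{curve}) is the sum of
$$\theta\,(w^{p^2+p}-w^{p^2+1}-w^{2p}+w^{p+1})
+\eta\,(w^{2p}-2w^{p+1}+w^2)$$
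and a linear combination of $w$, $w^p$, and $w^{p^2}$. Each of its
coefficients is a $p^2$-th power in $K$. Each is also the quotient by
$a^{p+1}$ of a polynomial of degree at most $(p+1)p^{6n+4}$. By adding to
$y$ an element of $K[w]$, we may replace every term $cw^{jp^i}$ with $j$
prime to $p$ by $c^{1/p^i}w^j$; only $i\leq 2$ occurs. The equation then
takes the form
\begin{equation}\label{normal}
y^p-y=-\theta\, w^{p^2+1}+\kappa\, w^{p+1}+c_1w^2+c_0w,\qquad
\kappa=\theta+\theta^{1/p}-2\eta.
\end{equation}
Its coefficients lie in $K$, and have degree at most
$$(1+p^{-1}+p^{-2})(p+1)p^{6n+4}\leq p^{6n+7}.$$
By Lemma \ref{moduli} below, (\ref{normal}) is an affine equation for a
smooth projective curve $X$ of genus $p^2(p-1)/2$ over $K$. At $t=0$ the
function $\theta$ has a pole, of higher order than that of $\theta^{1/p}$
or $\eta$. Thus $\kappa$ has a pole of the same order as $\theta$, and
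$\kappa^{p^2+1}/\theta^{p+1}$ is not constant. The same lemma now shows
that $X$ is not isotrivial. This proves Theorem \ref{mainth}.

The curve $X$ has good reduction away from $\infty$ and the zeros of $a$,
since elsewhere the coefficients of (\ref{normal}) are integral and the
leading one is a unit. So $b\leq h$, while Lemma \ref{rank} below gives
$r=O(h^5)$. Hence $\log(2+r+b)=O(n)$, and Corollary \ref{cor} follows.

We prove these two lemmas in the next section, and Proposition \ref{prop}
in Section \ref{proof}.

\section{Background Lemmas}

We start with standard facts about additive polynomials. For $B\in R$, the
notation $\ker B$ will always mean the kernel of $B$ acting on $k$.

\begin{lemma}[see \cite{o}]\label{ore} Let $B$ be a nonzero element of $R$.
\begin{enumerate}
\item $\ker B$ is stable under $z$, and its dimension over $\F_p$ is the
width of $B$.
\item Every finite $z$-stable $\F_p$-subspace $U\subset k$ is the kernel
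of a unique monic $P_U\in\F_q[\sigma]$ with nonzero constant term.
\item If $B'\in R$ vanishes on $\ker B$, then $B'\in RB$.
\item If $B'\in R$ and $BB'$ is central, then $B'B=BB'$.
\end{enumerate}
\end{lemma}

{\bf Proof:} After multiplication on the left by a unit, $B$ is a monic
polynomial in $\sigma$ with nonzero constant term, whose degree $e$ is the
width of $B$. It then acts as a separable polynomial of degree $p^e$. As
$z$ is central, this gives (1). The polynomial $\prod_{u\in U}(x-u)$ is
additive, and its coefficients lie in $\F_q$ because $z$ permutes $U$.
This gives (2). For (3), we may assume that $B'$ is a polynomial in
$\sigma$, and divide it on the right by $B$. The remainder has degree less
than $e$ and kills $p^e$ elements, so it is zero. Finally, in (4) we have
$B(B'B)=(BB')B=B(BB')$, and we may cancel $B$. Q.E.D.

\begin{lemma}\label{moduli} Let $c_0,\ldots,c_3\in K$ with $c_3\neq 0$.
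The equation
$$y^p-y=f(w)=c_3w^{p^2+1}+c_2w^{p+1}+c_1w^2+c_0w$$
defines the complement of one rational point in a smooth projective curve
$X$ of genus $p^2(p-1)/2$ over $K$. If $X$ is isotrivial, then
$c_2^{p^2+1}/c_3^{p+1}\in k$.
\end{lemma}

{\bf Proof:} The degree $d=p^2+1$ of $f$ is prime to $p$. So the equation
defines a cyclic cover of the $w$-line which is \'etale away from $\infty$
and totally ramified, with conductor $d+1$, over $\infty$. This holds both
over $K$ and over $\Omega$. By the Riemann--Hurwitz formula, the genus is
$(p-1)(d-1)/2$ over both fields, and the first statement follows.

Suppose that $X$ is isomorphic over $\Omega$ to a curve $X_0$ defined over
$k$. As the genus is at least $2$, the automorphism $y\mapsto y+1$ comes
from an automorphism of $X_0$ over $k$. The quotient of $X_0$ by this
automorphism is a projective line with a single branch point. Hence $X_0$
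has an equation $y'^p-y'=f_0(w')$ with $f_0\in k[w']$, in which the
automorphism is $y'\mapsto y'+1$ and $w=\lambda w'+\mu$ for some
$\lambda,\mu\in\Omega$ with $\lambda\neq 0$. The function $v=y-y'$ is
invariant, so it lies in $\Omega(w')$, and
$$f(\lambda w'+\mu)-f_0(w')=v^p-v.$$
In particular $v$ is a polynomial. For $j$ prime to $p$, the additive map
$$\rho_j\colon\ \sum_l b_lw'^{\,l}\ \longmapsto\ \sum_{i\geq 0}
\bigl(b_{jp^i}\bigr)^{1/p^i}$$
vanishes on $v^p-v$ and sends $f_0$ into $k$. Apart from $p^2+1$ and $p+1$,
the exponents occurring in $f(\lambda w'+\mu)$ are $0$, $2$, and powers of
$p$. Applying $\rho_{p^2+1}$ and $\rho_{p+1}$, we find that
$c_3\lambda^{p^2+1}$ and $c_2\lambda^{p+1}$ lie in $k$. Now eliminate
$\lambda$. Q.E.D.

The next bound is crude, but any polynomial bound is enough for us.

\begin{lemma}\label{rank} If the curve $X$ of Lemma \ref{moduli} has
height at most $h\geq 1$, then the Mordell--Weil rank of its Jacobian over
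$k(t)$ is $O(h^5)$. The implied constant depends only on $p$.
\end{lemma}

{\bf Proof:} Let $\delta\in k[t]$ be a common denominator of the $c_i$, of
degree at most $4h$. Let $Y\subset{\bf A}^4_k$ be the surface defined, in
coordinates $t,v,w,y$, by
$$\delta v=1,\qquad \delta\cdot(y^p-y)=\delta f(w).$$
It is \'etale over an open subset of the $(t,w)$-plane, so it is smooth.
Its Picard group surjects onto that of its generic fiber over the
$t$-line, which is ${\rm Jac}(X)(k(t))$. The group of $k$-points of an
abelian variety over $k$ is torsion. So by the Lang--N\'eron theorem,
${\rm Jac}(X)(k(t))$ modulo torsion is free, of some finite rank $r'$.

Fix a prime $\ell\neq p$. For every $j$, the group ${\rm Pic}(Y)/\ell^j$
has order at least $\ell^{jr'}$, and it injects into
$H^2(Y,\mu_{\ell^j})$ by the Kummer sequence. Letting $j$ grow and using
Poincar\'e duality, we obtain $r'\leq\dim H^2_c(Y,{\bf Q}_\ell)$. A theorem
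of Katz (\cite{katz}) states that if a closed subscheme of ${\bf A}^N_k$
is defined by $e$ equations of degree at most $d$, then the sum of its
compactly supported $\ell$-adic Betti numbers is at most
$6\cdot 2^e(ed+3)^{N+1}$. We apply this with $N=4$, $e=2$, and $d=O(h)$.
Q.E.D.

\section{The Proof}\label{proof}

We now prove Proposition \ref{prop}. Write $n=2m$, and choose an element
$\iota\in\F_{p^2}\subseteq\F_q$ which is not in $\F_p$. Define
$$\nu=\iota^{p+1},\qquad \tau=\iota+\iota^p,\qquad H=\sigma+\sigma^{-1}.$$
Then $\nu,\tau\in\F_p$, $H^*=H$, $\iota^*=\iota$, and $H\iota=\iota^pH$.
Therefore
\begin{equation}\label{rot}
\iota^*H\iota=\nu H,\qquad H\iota+\iota^*H=\tau H.
\end{equation}
So $\iota$ is one rotation of the kind we want, for the form given by $H$.
The others will be conjugates of $\iota$.

Let $\pi\in\F_p[z]$ be a monic irreducible cubic, and let $\tpi$ be the
monic cubic whose roots are the inverses of the roots of $\pi$. These two
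cubics are distinct, because otherwise inversion would fix one of the
three roots, and that root would be $\pm1$. Notice that $\pi^*$ is a unit
multiple of $\tpi$, and $\tpi^*$ is a unit multiple of $\pi$. Put
$$\phi=\pi\tpi,\qquad V=\ker\pi,\qquad \tV=\ker\tpi.$$
The spaces $V$ and $\tV$ have dimension $3n$ over $\F_p$, they meet only
in $0$, and both are stable under all of $R$. If $Hv=0$, then
$\sigma^2v=-v$, and so $z^2v=v$. Since $\tpi$ is prime to $z^2-1$, it
follows that $H$ is bijective on $\tV$.

Through the action of $z$, the space $V$ is a vector space over
$E=\F_p[z]/(\pi)\cong\F_{p^3}$. Through the commuting actions of $z$ and
$\iota$, it is a vector space of dimension $m$ over
$E\otimes\F_{p^2}\cong\F_{p^6}$. We define $\cal W$ to be the set of
$E$-subspaces $W\subset V$ such that
$$V=W\oplus\iota W.$$
These are exactly the $E$-spans of the bases of $V$ over $\F_{p^6}$. Hence
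$$\#{\cal W}=\frac{\#GL_m(\F_{p^6})}{\#GL_m(\F_{p^3})}
=\prod_{j=0}^{m-1}\bigl(p^{3m}+p^{3j}\bigr)\geq p^{3m^2}=p^{3n^2/4}.$$

Fix $W\in\cal W$, and let $P=P_W$. By Lemma \ref{ore} we may write
$$\pi=QP=PQ.$$
Both $P$ and $Q$ are monic polynomials of degree $3m$ in $\sigma$, with
nonzero constant terms. We have $\ker Q\subset V$ and $Q(V)\subseteq W$,
so a count of dimensions gives
\begin{equation}\label{image}
Q(V)=W.
\end{equation}
Since $\ker Q\subset V$, the operator $Q$ is bijective on $\tV$. Since
$P^*Q^*=\pi^*$, the kernel of $Q^*$ lies in $\tV$. It follows that
$$\tW=\{v\in\tV\ :\ Q^*HQv=0\}$$
is a $z$-stable subspace of dimension $3m$. Let $S=P_{\tW}$, and write
$$\tpi=TS=ST.$$
Again $S$ and $T$ are monic of degree $3m$, with nonzero constant terms.
Since $T^*S^*=\tpi^*$, we have $\ker S^*\subset V$.

The first step is to factor $Q^*HQ$ in a second way.

\begin{lemma}\label{refactor} There is an element $C=\alpha\sigma+\gamma$,
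with $\alpha,\gamma\in\F_q$ and $\alpha\neq0$, such that $G=C+C^*$ satisfies
$$Q^*HQ=S^*GS.$$
\end{lemma}

{\bf Proof:} Let $M=Q^*HQ$. It vanishes on $\tW=\ker S$, so $M=M_1S$ for
some $M_1\in R$. As $M=M^*$, we also have $M=S^*M_1^*$. If $v\in\tW$, then
$M_1^*v$ lies in $\tV$ and in $\ker S^*\subset V$, so it is zero. Hence
$M_1^*=GS$ for some $G\in R$, and $M=S^*GS$. Taking adjoints and
cancelling, we see that $G^*=G$. Comparing widths, we see that $G$ has
width $2$. Thus
$$G=\alpha\sigma+\beta+\sigma^{-1}\alpha$$
with $\alpha,\beta\in\F_q$ and $\alpha\neq 0$. If $p$ is odd, take
$\gamma=\beta/2$.

If $p=2$, we must show that $\beta=0$. In this case every element of the
form $B+B^*$ has constant term zero. Both $M$ and
$S^*(\alpha\sigma+\sigma^{-1}\alpha)S$ are of this form, and so
$\epsilon(S^*\beta S)=0$. On the other hand, if $S=\sum s_j\sigma^j$, then
$$\epsilon(S^*\beta S)=\sum_j\bigl(\beta s_j^2\bigr)^{2^{-j}}
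=\Bigl(S^*\bigl(\sqrt\beta\,\bigr)\Bigr)^2.$$
So $\sqrt\beta\in\ker S^*\subset V$. But $\sqrt\beta\in\F_q$ is fixed by
$z$, and $\pi(1)\neq0$. Therefore $\beta=0$, and we take $\gamma=0$. Q.E.D.

This defines $C_W$. We define
$$A=A_W=S\,P\,\iota\,Q\,T,$$
which is a polynomial of degree $12m=6n$ in $\sigma$.

To verify the two identities of Proposition \ref{prop}, adjoin to $R$ the
inverse of the central element $\phi$. The adjoint extends to this larger
ring, and there $Q$ and $S$ have the inverses $P/\pi$ and $T/\tpi$. If we
put $u=SQ^{-1}$ and $J=u\iota u^{-1}$, then $A=\phi J$. Lemma
\ref{refactor} says that $u^*Gu=H$. Since $Ju=u\iota$, we obtain from
(\ref{rot}) that
\begin{eqnarray*}
u^*(J^*GJ)u & = & \iota^*H\iota\ =\ \nu\, u^*Gu,\\
u^*(GJ+J^*G)u & = & H\iota+\iota^*H\ =\ \tau\, u^*Gu.
\end{eqnarray*}
Cancelling $u^*$ and $u$, and multiplying by the central element
$\phi^*\phi$, we get
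$$A^*GA=\nu\,\phi^*\phi\,G,\qquad \phi^*GA+A^*G\phi=\tau\,\phi^*\phi\,G.$$

All that is left is to show that $W$ can be recovered from $A$. This is
where we use the condition $V=W\oplus\iota W$. We need it in a dual form
as well.

\begin{lemma}\label{dual} If $v$ and $\iota v$ both lie in $\ker Q^*$,
then $v=0$.
\end{lemma}

{\bf Proof:} Let $U=\ker Q^*\cap\ker (Q^*\iota)$ and $D=P_U$. Both $Q^*$
and $Q^*\iota$ lie in $RD$, so both $Q$ and $\iota Q$ lie in $D^*R$. By
(\ref{image}),
$$V=W+\iota W=Q(V)+\iota Q(V)\subseteq D^*(V).$$
Thus $D^*$ is bijective on $V$. However, the central element $\pi=QP$ lies
in $D^*R$, and hence in $RD^*$ by Lemma \ref{ore}. So $\ker D^*\subseteq V$.
We conclude that $\ker D^*=0$. Therefore $D$ has width $0$, and $U=0$.
Q.E.D.

\begin{lemma}\label{inj} The element $A$ determines $W$.
\end{lemma}

{\bf Proof:} We claim that $\ker A\cap\tV=\ker T$. The right side is
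clearly contained in the left. Conversely, let $v\in\tV$ satisfy $Av=0$,
and put
$$v_1=Tv,\qquad v_2=P\iota Qv_1.$$
Then $Sv_1=\tpi v=0$ and $Sv_2=Av=0$. So $v_1$ and $v_2$ lie in $\tW$, and
so does $\pi v_1$. By the definition of $\tW$, the elements
$$v_3=HQ\pi v_1\qquad\mbox{and}\qquad
HQv_2=H\iota Q\pi v_1=\iota^pv_3$$
both lie in $\ker Q^*$. Hence so does $\iota v_3=\tau v_3-\iota^pv_3$.
Lemma \ref{dual} gives $v_3=0$. Since $H$, $Q$, and $\pi$ are bijective on
$\tV$, we get $v_1=0$, which proves the claim.

The space $\tV$ does not depend on $W$. So $A$ determines $\ker T$, hence
$T$ by Lemma \ref{ore}, and hence $S$. By cancellation it determines
$B=P\iota Q$. For $v\in V$ we have $Qv\in W$, and $Bv=0$ exactly when
$\iota Qv\in W$. As $W\cap\iota W=0$, this shows that
$\ker B\cap V=\ker Q$. Therefore $A$ determines $Q$, and with it
$W=Q(V)$. Q.E.D.

This completes the proof of Proposition \ref{prop}, and so of Theorem
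\ref{mainth} and Corollary \ref{cor}.

\section{Other Genera and Fixed Constant Fields}

Finally, we prove Theorem \ref{easy}.

{\bf Proof of (1):} Suppose first that $p$ is odd, and consider
$$y^2=\prod_{i=1}^{g+1}(w-t^i)(w-t^{qi}).$$
Because $q>g+1$, the $2g+2$ branch points are distinct, and the genus is
$g$. For $w\in\F_q$ the right side equals $\prod_i(w-t^i)^{q+1}$, which is a
square. If the curve were isotrivial, every cross-ratio of its branch
points would lie in $k$. But
$$\frac{(t-t^3)(t^2-t^q)}{(t-t^2)(t^3-t^q)}$$
has a pole at $t=0$.

If $p=2$, let $a=t^q+t$ and consider
$$y^2+y=a\,(w^{2g-1}+w^{-1}).$$
The right side has two poles, of odd orders $2g-1$ and $1$, so this is a
smooth curve of genus $g$. For $c\in\F_q$ we have $ca=(ct)^q+ct\equiv0$.
Hence each nonzero $w\in\F_q$ gives two rational points. If the curve were
isotrivial, we could argue as in Lemma \ref{moduli}, now keeping both
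branch points $0$ and $\infty$ fixed, to find $\lambda\neq0$ with
$a\lambda^{2g-1}\in k$ and $a\lambda^{-1}\in k$. Then $a^{2g}$ would lie
in $k$, which is false. Q.E.D.

{\bf Proof of (2):} Let $j\geq1$ and $e=(p^2+1)j$. Let $U$ be the space of
polynomials of degree less than $e$ in $\F_p[t]$, and write
$$L(x)=\prod_{u\in U}(x-u)=\sum_{i=0}^e l_ix^{p^i}.$$
Here $l_0\neq0$, and each $l_i\in\F_p[t]$ has degree at most $ep^e$. Put
$N=2ep^e$ and
$$a=\sum_{i=0}^e\bigl(t^Nl_i\bigr)^{p^{e-i}}.$$
The term with $i=0$ has larger degree than any other. So $a$ is not
constant, and its degree is at most $3ep^{2e}\leq p^{3e}$. For every
$u\in U$,
$$a\,u^{p^e}=\sum_i\bigl(t^Nl_iu^{p^i}\bigr)^{p^{e-i}}\equiv t^NL(u)=0.$$
Now consider the curve
$$y^p-y=a\,(w^{p^2+1}+w^{p+1}).$$
By Lemma \ref{moduli}, whose proof applies equally over $\F_p(t)$, it is
smooth and non-isotrivial of genus $p^2(p-1)/2$. If $v\in\F_p[t]$ has
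degree less than $j$, then $v^{p^2+1}+v^{p+1}\in U$, so the curve has a
rational point with $w=v^{p^e}$. This gives $p^j$ points on a curve of
height at most $h=p^{3e}$, and $p^j=h^{1/(3p^2+3)}$. Q.E.D.

\end{document}
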